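\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}

\begin{document}
\title[Singular sets of conformal curves via the maximum principle]
{Singular sets of conformal curves\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ikonen's theorem that a non-constant conformal curve between Euclidean spaces has a discrete singular set. We show that the norm of the differential, divided by any power of the distance to any point, obeys the strong maximum principle, and we apply this fact twice. Apart from the classical regularity of $n$-harmonic maps, the only tools are Hopf's maximum principle and the Arzel\`a--Ascoli theorem. No frequency function and no nonlinear potential theory is needed. The argument also yields unique continuation and the discreteness of fibers.
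\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
The derivative of a non-constant holomorphic function has isolated zeros. In dimensions $n \geq 3$, the differential of a non-constant conformal map has no zeros at all, by Liouville's theorem. Ikonen \cite[Theorem~1.1]{Iko26} recently established the following counterpart in arbitrary codimension. Our purpose is to give it a short proof.

\begin{theorem}[Ikonen]\label{thm:main}
Let $3 \leq n \leq m$ and let $F \colon \R^n \supset \Omega \to (\R^m,\omega)$ be a non-constant conformal curve. Then its singular set $S_F$ has no accumulation point in $\Omega$.
\end{theorem}

Here $\Omega$ is a domain and $\omega \in \Lambda^n\R^m$ is a \emph{calibration} in the sense of Harvey and Lawson \cite{HL82}: an $n$-form with constant coefficients whose maximum over orthonormal $n$-frames equals one. A map $F \in C^1(\Omega,\R^m)$ is a \emph{conformal curve} if
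\begin{equation}\label{eq:curve}
  \|DF\|^n = \star F^*\omega \quad\text{in $\Omega$},
\end{equation}
where $\|\cdot\|$ denotes the operator norm. The \emph{singular set} is $S_F = \{DF = 0\}$. In its complement $U_F = \Omega \setminus S_F$, the differential has rank $n$.

These maps go back to Smith \cite{Smi11} and Pankka \cite{Pan20}, and their basic theory is developed in \cite{CKM20,HPP23,IK25,IP24}. The structure of $S_F$ was left open in \cite{HPP23,IK25,IP24}. The associative and coassociative examples in \cite[Theorem~1.4]{Iko26} show that $S_F$ can be non-empty.

We know of two earlier proofs of Theorem~\ref{thm:main}. The original one \cite{Iko26} first shows that $\|DF\|^n \in W^{2,1+\delta}_{loc}$, using an isoperimetric inequality, Gehring's lemma, and Calder\'on--Zygmund estimates. It then derives a conservation law, proves that a frequency function is monotone, classifies the curves of constant frequency, and concludes by a blow-up. The second proof is due to Iliashenko \cite[Theorem~A]{Ili26}. He combines the Gauss equation with a technique of Ma and Qing (cf.\ \cite{MQ18}) to make $-\log\|DF\|$ an $n$-superharmonic function. The Wolff potential estimate of Kilpel\"ainen and Mal\'y \cite{KM94} then shows that its Riesz measure has an atom of definite size at every singular point. His theorem also covers Riemannian domains and targets, which we do not treat.

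Both proofs rely on the $C^{1,\alpha}$-regularity of $n$-harmonic maps and on the smoothness of $F$ in $U_F$, and so does ours. The rest of their analytic machinery is replaced here by Hopf's maximum principle for a linear operator. We differentiate $\|DF\|$ only in $U_F$, so its behavior across $S_F$ never has to be examined.

The same argument recovers two further results, \cite[Theorems~1.2 and~1.3]{Iko26}. Throughout the manuscript, $3 \leq n \leq m$.

\begin{theorem}[Ikonen]\label{thm:ucp}
If $F \colon \Omega \to (\R^m,\omega)$ is a non-constant conformal curve, then $S_F$ has empty interior.
\end{theorem}

\begin{theorem}[Ikonen]\label{thm:fibers}
If $F \colon \Omega \to (\R^m,\omega)$ is a non-constant conformal curve and $w \in \R^m$, then $F^{-1}(w)$ has no accumulation point in $\Omega$.
\end{theorem}

\subsection{Outline of the manuscript}
Section~\ref{sec:prelim} fixes the notation and states the three classical results that we quote. In Section~\ref{sec:max}, we prove our key statement.

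\begin{theorem}[Maximum principle]\label{thm:max}
Let $F \colon \Omega \to (\R^m,\omega)$ be a conformal curve, let $x \in \R^n$ and $\nu \in \R$, and let $W \subset \Omega\setminus\{x\}$ be a domain. If the function
\[
  q(y) = \frac{\|DF(y)\|}{|y-x|^{\nu}}
\]
attains its supremum over $W$ at a point of $W$, then $q$ is constant in $W$.
\end{theorem}

For a holomorphic function $F$, this would be the maximum modulus principle for the local branches of $(z-x)^{-\nu}F'(z)$. For $\nu = 0$, it follows from the subharmonicity of $\|DF\|^{(n-2)/2}$ proved by Ikonen and Pankka \cite[Theorem~1.1]{IP24}. What matters below is that $\nu$ is arbitrary.

In Section~\ref{sec:blowup}, we apply Theorem~\ref{thm:max} twice. The first application is to $F$ itself. As in Hadamard's three circles theorem, it shows that the logarithm of
\[
  M_F(x,r) = \max_{|y-x| = r}\|DF(y)\|
\]
is convex in $\log r$. This controls the rescalings
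\begin{equation}\label{eq:rescale}
  F_r(y) = \frac{F(x+ry) - F(x)}{r\,M_F(x,r)}.
\end{equation}
The second application is to a limit of these rescalings, and it gives the following.

\begin{theorem}[Blow-ups]\label{thm:blowup}
Let $F \colon \Omega \to (\R^m,\omega)$ be a non-constant conformal curve and let $x \in \Omega$. There is $\nu \geq 0$ with the following property. Every sequence $r_j \to 0^+$ has a subsequence along which $F_{r_j}$ converges in $C^1_{loc}(\R^n,\R^m)$ to a conformal curve $G \colon \R^n \to (\R^m,\omega)$ with
\[
  \|DG(y)\| = |y|^{\nu} \quad\text{for every $y \neq 0$.}
\]
\end{theorem}

Section~\ref{sec:proofs} deduces Theorems~\ref{thm:main} and \ref{thm:fibers}. This last step follows Ikonen, whose blow-up theorem \cite[Theorem~1.10]{Iko26} is the model for Theorem~\ref{thm:blowup}. The idea of identifying a blow-up with a radial function through the strong maximum principle comes from the study of isolated singularities; see Kichenassamy and V\'eron \cite{KV86}. Harvey and Lawson \cite{HL18} use the convexity of spherical maxima and radial tangents in a similar way, to prove that sets of high density are discrete for subsolutions of certain elliptic equations.

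\section{Preliminaries}\label{sec:prelim}

\subsection{Standard notation}
We write $B(x,r)$ for open balls, $\S^{n-1}$ for the unit sphere, and $r(x) = \mathrm{dist}(x,\R^n\setminus\Omega) \in (0,\infty]$ for $x \in \Omega$. The Hilbert--Schmidt norm of a matrix $A$ is $|A|$. The symbol $\partial_v$ denotes differentiation in the direction of a fixed vector $v$, so that $\partial_v^2 f = \langle D^2f\,v,v\rangle$. For a conformal curve $F$, we set
\[
  \lambda = \lambda_F = \|DF\|.
\]

\subsection{Conformality and $n$-harmonicity}
The next lemma is well known; see \cite{CKM20,HPP23,IP24}. We include the argument for completeness.

\begin{lemma}\label{lem:basic}
A conformal curve $F$ satisfies
\begin{equation}\label{eq:system}
  (DF)^T DF = \lambda^2 I
  \quad\text{and}\quad
  \mathrm{div}\bigl(|DF|^{n-2}DF\bigr) = 0,
\end{equation}
the second equation in the sense of distributions.
\end{lemma}

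\begin{proof}
If $A \in \R^{m\times n}$ has singular values $s_1,\dots,s_n$, then
\[
  \star A^*\omega \leq s_1\cdots s_n \leq n^{-n/2}|A|^n \leq \|A\|^n.
\]
For $A = DF(y)$, equality holds throughout by \eqref{eq:curve}. Hence every $s_i$ equals $\lambda(y)$, which is the first equation. Next, let $\Omega' \Subset \Omega$ be open and $\varphi \in C_c^\infty(\Omega',\R^m)$. Since $\omega$ is closed, Stokes' theorem gives
\[
  n^{-n/2}\int_{\Omega'}|DF|^n
  = \int_{\Omega'}F^*\omega
  = \int_{\Omega'}(F+\varphi)^*\omega
  \leq n^{-n/2}\int_{\Omega'}|D(F+\varphi)|^n.
\]
The second equation is the Euler--Lagrange equation of this minimizing property.
\end{proof}

\subsection{Three classical results}
A map is \emph{$n$-harmonic} if it solves the second equation in \eqref{eq:system}. The first two results below hold for all such maps, conformal or not.

\begin{proposition}[Uhlenbeck \cite{Uhl77}; see also \cite{GM86}]\label{prop:uhlenbeck}
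There are $\alpha \in (0,1)$ and $C>0$, depending only on $n$ and $m$, such that every $n$-harmonic $F \in C^1(B(0,2s),\R^m)$ satisfies
\[
  |DF(y) - DF(z)| \leq C\left(\frac{|y-z|}{s}\right)^{\alpha}\sup_{B(0,2s)}|DF|
  \quad\text{for $y,z \in B(0,s)$.}
\]
\end{proposition}

Near a point where $DF \neq 0$, the $n$-harmonic system is uniformly elliptic with smooth coefficients. Difference quotients and Schauder estimates therefore give the following; see \cite[Chapter~6]{Mor66}, or \cite[Theorem~1.1]{IP24} for conformal curves.

\begin{proposition}\label{prop:smooth}
An $n$-harmonic map of class $C^1$ is smooth in the open set $\{DF \neq 0\}$.
\end{proposition}

\begin{proposition}[Hopf; see {\cite[Theorem~3.5]{GT01}}]\label{prop:hopf}
Let $B$ be a ball and let $g \in C^2(B)$ satisfy
\[
  \sum_{i,j}a_{ij}\,\partial_i\partial_j g + \sum_i b_i\,\partial_i g \geq 0
  \quad\text{in $B$},
\]
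where the coefficients are bounded and the symmetric matrix $(a_{ij})$ is uniformly positive definite. If $g$ attains its supremum in $B$, then $g$ is constant.
\end{proposition}

\section{The maximum principle for the differential}\label{sec:max}

Let $F$ be a conformal curve. In $U_F$, the function $f = \log\lambda$ and the matrix field $R = DF/\lambda$ are smooth by Proposition~\ref{prop:smooth}.

\begin{lemma}\label{lem:identity}
For every unit vector $v \in \R^n$, we have in $U_F$ that
\begin{equation}\label{eq:identity}
  \Delta f + (n-2)\,\partial_v^2 f + n\bigl(|Df|^2 - (\partial_v f)^2\bigr) = |\partial_v R|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:system}, $\Delta F = -(n-2)\sum_l (\partial_l f)\,\partial_l F$. Conformality also gives
\[
  \langle \partial_vF,\partial_lF\rangle = \lambda^2 v_l,
  \qquad
  |\partial_vF|^2 = \lambda^2,
  \qquad
  \langle \partial_vF,\partial_l\partial_vF\rangle = \lambda^2\,\partial_l f,
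\]
where the third equation is the derivative of the second. Applying $\partial_v$ to the formula for $\Delta F$ and pairing with $\partial_vF$, we obtain
\[
  \langle \partial_vF,\Delta\partial_vF\rangle = -(n-2)\lambda^2\bigl(\partial_v^2f + |Df|^2\bigr).
\]
Since $\frac12\Delta|\partial_vF|^2 = \frac12\Delta e^{2f} = \lambda^2(\Delta f + 2|Df|^2)$, it follows that
\begin{equation}\label{eq:bochner}
\begin{split}
  |\partial_v DF|^2
  &= \tfrac12\Delta|\partial_vF|^2 - \langle \partial_vF,\Delta\partial_vF\rangle\\
  &= \lambda^2\bigl(\Delta f + (n-2)\,\partial_v^2f + n|Df|^2\bigr).
\end{split}
\end{equation}
On the other hand, $\partial_vDF = \lambda\bigl(\partial_vR + (\partial_vf)R\bigr)$, and the two summands are orthogonal because $|R|^2 = n$ is constant. Thus $|\partial_vDF|^2 = \lambda^2\bigl(|\partial_vR|^2 + n(\partial_vf)^2\bigr)$, and the claim follows.
\end{proof}

\begin{remark}
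Formula \eqref{eq:bochner} is equivalent to \cite[Lemma~3.8]{Iko26}. The sign of the left-hand side of \eqref{eq:identity} also follows from the non-positivity of the Ricci curvature of a minimal submanifold of $\R^m$, which is the starting point of \cite{Ili26}. Taking $v$ parallel to $Df$ produces the degenerate $n$-Laplacian, as in \cite{MQ18,Ili26}. We take $v$ radial instead, and this makes the principal part linear and uniformly elliptic.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
For $y \neq x$, let $v = v(y) = (y-x)/|y-x|$ and
\[
  \mathcal{L}g = \Delta g + (n-2)\langle D^2g\,v,v\rangle .
\]
The coefficient matrix $I + (n-2)\,v\otimes v$ of $\mathcal{L}$ has eigenvalues $1$ and $n-1$. The function $\ell(y) = \log|y-x|$ satisfies $\mathcal{L}\ell = 0$, because
\[
  \Delta\ell = \frac{n-2}{|y-x|^2}
  \quad\text{and}\quad
  \langle D^2\ell\,v,v\rangle = -\frac{1}{|y-x|^2}.
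\]
Moreover, $D\ell$ is parallel to $v$. Hence, at each point $y$, the left-hand side of \eqref{eq:identity} with $v = v(y)$ does not change when $f$ is replaced by $g = f - \nu\ell = \log q$. That is,
\begin{equation}\label{eq:radial}
  \mathcal{L}g + n\bigl(|Dg|^2 - \langle Dg,v\rangle^2\bigr) = |\partial_vR|^2
  \quad\text{in $U_F\setminus\{x\}$.}
\end{equation}
In particular, $\mathcal{L}g + \langle b,Dg\rangle \geq 0$ for the vector field $b = n\,Dg$, which is locally bounded in $U_F\setminus\{x\}$.

We may assume that $\sup_W q > 0$, since otherwise $q = 0$ in $W$. The set $E \subset W$ on which $q$ attains its supremum is then non-empty, relatively closed, and contained in $U_F$. By Proposition~\ref{prop:hopf}, applied to $g$ in a small ball about any point of $E$, the set $E$ is also open. Thus $E = W$.
\end{proof}

\section{Blow-ups of conformal curves}\label{sec:blowup}

In this section, $F \colon \Omega \to (\R^m,\omega)$ is a conformal curve and $x \in \Omega$. We abbreviate $M(r) = M_F(x,r)$ for $0<r<r(x)$.

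\subsection{Three spheres and unique continuation}

\begin{lemma}\label{lem:three}
If $0<a<b<r(x)$, $0<\theta<1$, and $r = a^{1-\theta}b^{\theta}$, then
\[
  M(r) \leq M(a)^{1-\theta}M(b)^{\theta}.
\]
\end{lemma}

\begin{proof}
Let $A > M(a)$ and $B > M(b)$, and choose $\nu \in \R$ with $a^{-\nu}A = b^{-\nu}B$. By Theorem~\ref{thm:max}, the maximum of $|y-x|^{-\nu}\lambda(y)$ over the annulus $a \leq |y-x| \leq b$ is attained on its boundary. Hence $M(r) \leq (r/a)^{\nu}A = A^{1-\theta}B^{\theta}$. Now let $A$ and $B$ decrease to $M(a)$ and $M(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ucp}]
Suppose that $M$ vanishes at one radius. Any other radius in $(0,r(x))$ lies strictly between this one and a third, so $M \equiv 0$ by Lemma~\ref{lem:three}. Therefore
\begin{equation}\label{eq:vanishing}
  M_F(x,r) = 0 \text{ for some $0<r<r(x)$}
  \quad\Longrightarrow\quad
  B(x,r(x)) \subset S_F .
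\end{equation}
In particular, the interior of $S_F$ contains $B(x,r(x))$ whenever it contains $x$, so it is relatively closed in $\Omega$. If it were non-empty, it would equal $\Omega$, and $F$ would be constant.
\end{proof}

\begin{corollary}\label{cor:order}
If $F$ is non-constant, then $M$ is positive and non-decreasing, and there is $\nu \geq 0$ such that
\begin{equation}\label{eq:order}
  \lim_{r\to0^+}\frac{M(sr)}{M(r)} = s^{\nu}
  \quad\text{for every $s>0$.}
\end{equation}
\end{corollary}

\begin{proof}
Positivity follows from \eqref{eq:vanishing} and Theorem~\ref{thm:ucp}. By Lemma~\ref{lem:three}, the function $\psi(t) = \log M(e^t)$ is convex. It is bounded from above as $t \to -\infty$, because $\lambda$ is continuous at $x$. So its right derivative is non-negative and decreases to a limit $\nu \geq 0$ as $t \to -\infty$. Consequently, $\psi(t+\log s) - \psi(t) \to \nu\log s$, which is \eqref{eq:order}.
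\end{proof}

\subsection{Proof of Theorem~\ref{thm:blowup}}
Let $\nu$ be as in Corollary~\ref{cor:order}. The rescalings \eqref{eq:rescale} satisfy $F_r(0) = 0$ and $DF_r(y) = DF(x+ry)/M(r)$. Thus they are conformal curves, and their domains exhaust $\R^n$ as $r \to 0^+$. For every $s>0$, the corollary gives
\begin{equation}\label{eq:bounds}
  \max_{|y|\leq s}\|DF_r(y)\| = \max_{|y| = s}\|DF_r(y)\| = \frac{M(sr)}{M(r)} \to s^{\nu}
  \quad\text{as $r \to 0^+$.}
\end{equation}
By Proposition~\ref{prop:uhlenbeck} and the Arzel\`a--Ascoli theorem, a subsequence of $(F_{r_j})$ converges in $C^1_{loc}(\R^n,\R^m)$ to a map $G$. Equation \eqref{eq:curve} passes to the limit, so $G$ is a conformal curve. By \eqref{eq:bounds},
\[
  \max_{|y| = s}\frac{\|DG(y)\|}{|y|^{\nu}} = 1
  \quad\text{for every $s>0$.}
\]
Hence $|y|^{-\nu}\|DG(y)\|$ attains its supremum, which is $1$, in the domain $\R^n\setminus\{0\}$. By Theorem~\ref{thm:max}, applied to $G$, it equals $1$ throughout this domain. \qed

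\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that points $x_j \in S_F\setminus\{x\}$ converge to $x \in \Omega$, and let $r_j = |x_j-x|$. Then $DF_{r_j}$ vanishes at the point $(x_j-x)/r_j \in \S^{n-1}$. By Theorem~\ref{thm:blowup}, however, $\|DF_{r_j}\| \to 1$ uniformly on $\S^{n-1}$ along a subsequence. This is a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:fibers}}
Let $G$ be a limit as in Theorem~\ref{thm:blowup}. We apply \eqref{eq:radial} to $G$ with center $0$ and exponent $\nu$. Then $g = 0$, so $DG/\lambda_G$ is constant along each ray from the origin. That is, $DG(sv) = s^{\nu}DG(v)$ for $s>0$ and $v \in \S^{n-1}$. Since $G(0) = 0$ and $DG(v)$ is a linear isometry, integration along the ray gives
\begin{equation}\label{eq:homogeneous}
  G(sv) = s^{\nu+1}G(v)
  \quad\text{and}\quad
  |G(v)| = \frac{1}{\nu+1}.
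\end{equation}

Now suppose that points $x_j \in F^{-1}(w)\setminus\{x\}$ converge to $x \in \Omega$, and let $r_j = |x_j-x|$. Then $F(x) = w$, so each $F_{r_j}$ has a zero on $\S^{n-1}$. The limit $G$ then has a zero on $\S^{n-1}$ as well, contradicting \eqref{eq:homogeneous}. \qed

\begin{remark}
As in \cite{Iko26}, the blow-ups also show that $S_F$ is empty when $m = n$ and $F$ is non-constant. In this case, by \eqref{eq:homogeneous}, $G$ restricts to a local isometry from $\S^{n-1}$ to a round sphere of the same dimension and of radius $1/(\nu+1)$. Since $n-1 \geq 2$, comparing curvatures gives $\nu = 0$. Then $\lambda_F(x)/M(r_j) \to \|DG(0)\| = 1$, so $x \notin S_F$.
\end{remark}

\begin{remark}
The calibration serves only to provide the system \eqref{eq:system}, which is itself preserved by rescalings and by $C^1_{loc}$-limits. Our proofs therefore apply to every $C^1$ solution of \eqref{eq:system}, that is, to all weakly conformal $n$-harmonic maps $\Omega \to \R^m$. For this class, Theorems~\ref{thm:main}--\ref{thm:fibers} are contained in \cite{Ili26}.
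\end{remark}

\subsection*{AI declaration}
This manuscript was written by an AI system.

\end{document}
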